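\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma*}{Theorem A}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\bbg{\mathbb{G}}
\def\bbh{\mathbb{H}}
\def\bbl{\mathbb{L}}
\def\bbp{\mathbb{P}}
\def\bbs{\mathbb{S}}
\def\afr{\mathfrak{a}}
\def\gfr{\mathfrak{g}}
\def\ufr{\mathfrak{u}}
\def\wfr{\mathfrak{w}}
\def\vare{\varepsilon}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Lie{Lie}

\begin{document}

\title{Translates of horospheres, one root at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22E40}

\begin{abstract}
Let $G$ be the group of real points of a simply connected, almost simple, isotropic $\bbq$-group, and let $\Gamma$ be its group of integral points. Mohammadi and Salehi Golsefidy determined, in terms of the fundamental weights, when translates of a horospherical measure on $G/\Gamma$ escape to infinity and when they equidistribute in a homogeneous subspace. We give a short proof of their theorem in full generality, and deduce its version for absolutely continuous measures (Theorems~\ref{t:main} and~\ref{t:abs}). The only dynamical input is Moore's ergodicity theorem. Neither measure classification nor a non-divergence estimate is used.
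\end{abstract}

\maketitle

\section{Introduction.}

A closed horocycle on a hyperbolic surface of finite area runs into a cusp when it is pushed by the geodesic flow in one direction, and equidistributes when it is pushed in the other. Sarnak~\cite{Sar} obtained precise asymptotics from Eisenstein series. The qualitative statement follows from mixing, once the horocycle is thickened in the directions which the flow does not expand. This device comes from Margulis' thesis~\cite{Mar}, see also~\cite{EM}. In higher rank it applies directly to translations which go deep into the positive Weyl chamber.

Mohammadi and Salehi Golsefidy~\cite{MS} showed that the true region of equidistribution is the dual of that chamber. In this larger cone a translation may contract part of the horosphere. Their proof first rules out escape of mass by the non-divergence theorems of~\cite{EMS}. It then identifies the limit by the theorem of Mozes and Shah~\cite{MoS}, which rests on Ratner's measure classification~\cite{Rat}. Related results, also relying on Ratner's work, are due to Shah and Weiss~\cite{SW}, Shi~\cite[Theorem 1.4]{Shi}, and Daw, Gorodnik and Ullmo~\cite{DGU}.

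The simplest earlier approach that we know, and the closest to ours, is that of Dabbs, Kelly and Li~\cite{DKL} for $\SL_n$, extended to other groups by Shi~\cite[Theorem 1.6]{Shi}. Following Kleinbock and Margulis~\cite{KM}, they factor the translating element. Quantitative non-divergence, together with an expansion estimate in finite dimensional representations, shows that one factor keeps most of the orbit in a compact set. Thickening is then applied to the other factor, which lies in the Weyl chamber.\footnote{This method gives a rate of convergence. We prove no rate here.}

In this note we show that thickening alone suffices, provided it is carried out inside the intermediate groups, one simple root at a time. In the dual cone some simple root is always large. Thickening in the direction of that root replaces the measure by the one attached to the next larger parabolic subgroup. The new measure is invariant under a larger part of the torus, and once that part of the translation is discarded, another simple root is large. Each step is a comparison of two sequences of measures, and it is valid whether or not they lose mass. This is why no non-divergence estimate is needed.

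The ingredients are classical. Besides Margulis' thickening, we use the weak limit argument familiar from proofs of the Howe--Moore theorem~\cite{HM}, and a standard inner product computation from the theory of root systems, cf.~\cite[\S10.2]{Hum}. What is new, as far as we know, is the induction which combines them. No result of~\cite{MS} is used in the proofs.

\section{Statement of the results}\label{s:statement}

We work in the setting of~\cite{MS}. Let $\bbg\subseteq\mathbb{GL}_l$ be a simply connected $\bbq$-group which is almost simple and isotropic over $\bbq$. Put $G=\bbg(\bbr)$, a connected Lie group, and $\Gamma=\bbg(\bbz)$. Fix a maximal $\bbq$-split torus $\bbs$ and a minimal $\bbq$-parabolic subgroup containing it, and put $A=\bbs(\bbr)^\circ$. These choices determine the set $\Delta$ of simple $\bbq$-roots and the fundamental $\bbq$-weights $\lambda_\alpha$, $\alpha\in\Delta$.

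For $E\subseteq\Delta$ let $\bbp_E$ be the standard parabolic subgroup, with $\bbp_\varnothing$ minimal and $\bbp_\Delta=\bbg$. Let $\bbl_E$ be its standard Levi subgroup and $U_E=R_u(\bbp_E)(\bbr)$. By the \emph{factors} of $\bbl_E$ we mean the $\bbq$-almost simple factors of $[\bbl_E,\bbl_E]$. Define
\[
Q_E=M_EU_E,\qquad M_E=\prod_{\bbh}\bbh(\bbr)^\circ ,
\]
where $\bbh$ runs over the $\bbr$-isotropic factors of $\bbl_E$. By the theorem of Borel and Harish-Chandra, $Q_E\cap\Gamma$ is a lattice in $Q_E$. We write $\mu_E$ for the $Q_E$-invariant probability measure on $Q_E\Gamma/\Gamma$. Thus $Q_\Delta=G$, and $\mu_\Delta$ is the Haar measure of $G/\Gamma$.

For a measure $\mu$ on $G/\Gamma$, we denote by $g\mu$ its image under $x\mapsto gx$, and we put $\mu(\psi)=\int\psi\,d\mu$. Probability measures converge to a probability measure if their integrals against every $\psi\in C_c(G/\Gamma)$ do. The following is \cite[Theorem 1]{MS}.

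\begin{thm}\label{t:main}
Let $E\subseteq\Delta$ and let $\{a_n\}$ be a sequence in $A$.
\begin{itemize}
\item[i)] Suppose $\lambda_\alpha(a_n)\to0$ for some $\alpha\notin E$. Then any given compact subset of $G/\Gamma$ is disjoint from the support of $a_n\mu_E$ for all large $n$. In particular $\{a_n\mu_E\}$ diverges.
\item[ii)] Suppose $E\subseteq F\subseteq\Delta$ and
\[
\lambda_\alpha(a_n)=1\quad(\alpha\notin F),\qquad\qquad
\lambda_\alpha(a_n)\to\infty\quad(\alpha\in F\setminus E).
\]
Then $a_n\mu_E\to\mu_F$.
\end{itemize}
\end{thm}

From it we deduce \cite[Theorem 2]{MS}, again without Ratner's theorem. The density need not be continuous.\footnote{The condition $E\ne\Delta$ is implicit in~\cite{MS}. For $E=\Delta$ the hypothesis of part (ii) is empty, and a constant sequence violates the conclusion.}

\begin{thm}\label{t:abs}
Let $E\subsetneq\Delta$, let $\mu=f\mu_E$ be a probability measure with $f\in L^1(\mu_E)$, and let $\{a_n\}$ be a sequence in $A$.
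\begin{itemize}
\item[i)] If $\lambda_\alpha(a_n)\to0$ for some $\alpha\notin E$, then $\{a_n\mu\}$ diverges.
\item[ii)] If $\lambda_\alpha(a_n)\to\infty$ for all $\alpha\notin E$, then $a_n\mu\to\mu_\Delta$.
\end{itemize}
\end{thm}

To see how the proof runs, take $G=\SL_5(\bbr)$, $E=\varnothing$, and the diagonal direction $(6,7,-12,9,-10)$. This direction is singled out in~\cite[\S2]{MS} because it lies in the dual cone but does not expand the whole of $U_F$ for any $F\ne\Delta$. At each step we find two adjacent diagonal blocks, the left one having the larger entry. We merge them and replace their entries by the mean:
\begin{align*}
(6\mid 7\mid -12\mid 9\mid -10)
&\leadsto(6\mid -\tfrac52,-\tfrac52\mid 9\mid -10)
\leadsto(6\mid -\tfrac52,-\tfrac52\mid -\tfrac12,-\tfrac12)\\
&\leadsto(\tfrac13,\tfrac13,\tfrac13\mid -\tfrac12,-\tfrac12)
\leadsto(0,0,0,0,0).
\end{align*}
The block structure records the current set $E$. Proposition~\ref{p:step} says that a merge does not affect the limit. Lemma~\ref{l:root} says that a merge is available until we reach $\mu_\Delta$.

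\section{Preliminaries and notation}\label{s:notation}

\subsection{}\label{ss:roots}
The facts on $\bbq$-roots recalled in this subsection and the next are standard, see~\cite{BT}. The Killing form of $\gfr=\Lie(G)$ restricts to an inner product $(\cdot,\cdot)$ on $\afr=\Lie(A)$. We regard a character $\chi$ of $A$ as a vector in $\afr$ by the rule $\chi(a)=e^{(\chi,\log a)}$. Then $\Delta$ is a basis of $\afr$. All that we need to know about the fundamental weights is that
\begin{equation}\label{e:dual}
(\lambda_\alpha,\alpha)>0,\qquad (\lambda_\alpha,\beta)=0\quad\text{for }\beta\in\Delta\setminus\{\alpha\}.
\end{equation}
So the $\alpha$-coordinate of $\log a$ in the basis $\Delta$ is a fixed positive multiple of $\log\lambda_\alpha(a)$. Let $\afr_E$ denote the span of $E\subseteq\Delta$.

The weight spaces $\gfr_\phi$ of $A$ in $\gfr$ are defined over $\bbq$. Fix a Euclidean norm on $\gfr$ for which they are orthogonal. The Lie algebra of $\bbl_E(\bbr)$ is the sum of the $\gfr_\phi$ with $\phi\in\afr_E$, including $\phi=0$. The Lie algebra $\ufr_E$ of $U_E$ is the sum of the $\gfr_\phi$ over the positive roots $\phi\notin\afr_E$.

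\subsection{}\label{ss:levi}
The $\bbq$-anisotropic factors of $\bbl_E$ centralize $\bbs$. The $\bbq$-isotropic factors correspond to the connected components $C$ of $E$ in the Dynkin diagram. The Lie algebra of the factor attached to $C$ contains $\afr_C$ and the root spaces of all roots in $\afr_C$, and it has no weight outside $\afr_C$. A $\bbq$-isotropic group is $\bbr$-isotropic, so
\begin{equation}\label{e:torus}
\exp(\afr_E)\subseteq Q_E .
\end{equation}
Note also that $A$ normalizes $Q_E$.

\begin{lem}\label{l:structure}
Let $\beta\in\Delta\setminus E$ and $F=E\cup\{\beta\}$. Let $\bbh$ be the factor of $\bbl_F$ attached to the component containing $\beta$, and let $H=\bbh(\bbr)^\circ$. Then $Q_E\subseteq Q_F$, and $Q_F=HN$ for a normal subgroup $N$ of $Q_F$ which is contained in $Q_E$.
\end{lem}

\begin{proof}
Let $N$ be the product of $U_F$ and the groups $\bbh'(\bbr)^\circ$, where $\bbh'\neq\bbh$ runs over the $\bbr$-isotropic factors of $\bbl_F$. It is normal in $Q_F=HN$. Every factor $\bbh'\ne\bbh$ of $\bbl_F$ has all its weights in $\afr_E$. Hence it lies in $\bbl_E$, and being normal there, it is a factor of $\bbl_E$. Since $U_F\subseteq U_E$, we get $N\subseteq Q_E$.

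The remaining factors of $\bbl_E$ lie in $[\bbl_F,\bbl_F]$ and commute with every $\bbh'\ne\bbh$, so they lie in $\bbh$. A root of $\ufr_E$ which is not a root of $\ufr_F$ belongs to $\afr_F$ and involves $\beta$, so its root space lies in $\Lie(H)$. Therefore $Q_E\subseteq Q_F$.
\end{proof}

By iteration, $Q_E\subseteq Q_F$ whenever $E\subseteq F$.

\subsection{}\label{ss:moore}
We use one theorem from ergodic theory.

\begin{thma*}[Moore~\cite{Mo}]
Let $H$ be a connected semisimple Lie group with finite center. Let $V$ be a subgroup whose image in each simple factor of the adjoint group of $H$ has non-compact closure. Then, in any continuous unitary representation of $H$, every $V$-fixed vector is $H$-fixed.
\end{thma*}

It applies to $V=\exp(\bbr Z)$ and $H=\bbh(\bbr)^\circ$ whenever $\bbh$ is a $\bbq$-almost simple $\bbq$-subgroup of $\bbg$ and $Z\in\Lie(H)$ is a non-zero rational vector in a root space. Indeed, the ideal of $\Lie(H)$ generated by $Z$ is defined over $\bbq$, so it is all of $\Lie(H)$. Thus $Z$ has a non-zero component in each simple ideal. These components are ad-nilpotent, so they generate unbounded subgroups of the adjoint group.

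\section{Translates of horospherical measures}\label{s:translates}

\subsection{}
The first part of Theorem~\ref{t:main} is elementary, and the argument is essentially that of~\cite{MS}.

\begin{proof}[Proof of part (i) of Theorem~\ref{t:main}]
Put $F=\Delta\setminus\{\alpha\}$ and $d=\dim\ufr_F$. Let $v$ be a non-zero rational vector on the line $\wedge^d\ufr_F\subseteq\wedge^d\gfr$. The group $\bbp_F$ acts on this line by a character $\rho$. This character is trivial on $Q_F$, which is generated by semisimple and unipotent groups. By~\eqref{e:torus}, $\rho$ is orthogonal to $\afr_F$, so $\rho=k\lambda_\alpha$ in $\afr$ for some real $k$. Moreover $\rho$ is a sum of roots with positive $\alpha$-coordinate, so $(\rho,\lambda_\alpha)>0$ and $k>0$. As $Q_E\subseteq Q_F$,
\[
a_nqv=\lambda_\alpha(a_n)^k\,v\longrightarrow0\qquad\text{uniformly in }q\in Q_E .
\]
On the other hand, $\Gamma v$ consists of non-zero vectors of a lattice in $\wedge^d\gfr$. Hence $K\Gamma v$ is bounded away from $0$ for every compact $K\subseteq G$. So $a_nQ_E\cap K\Gamma=\varnothing$ for large $n$.
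\end{proof}

\subsection{}
The next proposition adds one root to $E$. It does not assume that $a_n\in Q_F$, and either of the two sequences of measures in it may diverge.

\begin{prop}\label{p:step}
Let $\beta\in\Delta\setminus E$ and $F=E\cup\{\beta\}$. Suppose that $a_n\in A$ satisfy $\alpha(a_n)=1$ for all $\alpha\in E$, and $\beta(a_n)\to\infty$. Then for every $\psi\in C_c(G/\Gamma)$,
\[
(a_n\mu_E)(\psi)-(a_n\mu_F)(\psi)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
We may assume that $\psi$ is real and that $\beta(a_n)\geq1$. Put $\psi_n(x)=\psi(a_nx)$, so that we have to compare $\mu_E(\psi_n)$ with $\mu_F(\psi_n)$. Let $H$ and $N$ be as in Lemma~\ref{l:structure}. Given $\vare>0$, use the uniform continuity of $\psi$ to choose $\delta>0$ such that
\[
|\psi(\exp(Y)x)-\psi(x)|\le\vare\qquad\text{for all }x\in G/\Gamma\text{ and }\|Y\|<\delta .
\]

\emph{Thickening.} Write $\Lie(Q_F)=\wfr\oplus\ufr_E$, where $\wfr$ is the sum of the weight spaces of $\Lie(Q_F)$ which do not occur in $\ufr_E$. Each weight of $\wfr$ lies in $-k\beta+\afr_E$ for some $k\geq0$, and $\Ad(a_n)$ acts on its weight space by the scalar $\beta(a_n)^{-k}\le1$. Since $\psi_n(\exp(Y)x)=\psi(\exp(\Ad(a_n)Y)a_nx)$, it follows that
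\begin{equation}\label{e:equi}
|\psi_n(\exp(Y)x)-\psi_n(x)|\le\vare\qquad\text{for all $n$, all $x$, and all }Y\in\wfr\text{ with }\|Y\|<\delta .
\end{equation}
By the inverse function theorem, the identity has a compact neighborhood $O$ in $Q_F$ whose elements have the form $q=\exp(Y)u$, with $Y$ as in~\eqref{e:equi} and $u\in U_E$. For such $q$ we have $q\mu_E=\exp(Y)\mu_E$. Let $dq$ be the Haar measure of $Q_F$ which gives $O$ mass one, and put
\[
\sigma=\int_O q\mu_E\,dq .
\]
Then~\eqref{e:equi} gives
\begin{equation}\label{e:thick}
|\sigma(\psi_n)-\mu_E(\psi_n)|\le\vare\qquad\text{for all }n .
\end{equation}

If $\mu_F(B)=0$, then $\{q\in Q_F: qx\in B\}$ is Haar null for every $x\in Q_F\Gamma/\Gamma$. The measure $\mu_E$ is carried by this orbit, so $\sigma(B)=0$ by Fubini's theorem. Also each $q\mu_E$ is invariant under $qNq^{-1}=N$. Hence $\sigma=h\mu_F$ for an $N$-invariant function $h\in L^1(\mu_F)$ with $h\ge0$ and $\mu_F(h)=1$.

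\emph{Weak limits.} We claim that
\begin{equation}\label{e:claim}
\mu_F(\psi_nh)-\mu_F(\psi_n)\longrightarrow0 .
\end{equation}
The sequence $\{\psi_n\}$ is bounded in $L^\infty(\mu_F)$, the dual of the separable space $L^1(\mu_F)$. It therefore suffices to show that $\mu_F(\xi h)=\mu_F(\xi)$ for every weak* limit $\xi$ of a subsequence.

Fix a non-zero rational vector $Z\in\gfr_{-\beta}\subseteq\Lie(H)$. For each $t\in\bbr$,
\[
\psi_n(\exp(tZ)x)-\psi_n(x)=\psi\bigl(\exp(t\beta(a_n)^{-1}Z)\,a_nx\bigr)-\psi(a_nx)\longrightarrow0
\]
uniformly in $x$. So $\xi$ is invariant under $\exp(\bbr Z)$. By Theorem~A, applied to $L^2(\mu_F)$, it is invariant under $H$.

Let $\Pi$ be the orthogonal projection of $L^2(\mu_F)$ onto the $N$-invariant functions. It commutes with $Q_F$ because $N$ is normal. Thus $\Pi\xi$ is invariant under $HN=Q_F$, and so it is the constant $\mu_F(\xi)$. The truncations $h_j=\min(h,j)$ are bounded and $N$-invariant, whence
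\[
\mu_F(\xi h_j)=\mu_F\bigl((\Pi\xi)h_j\bigr)=\mu_F(\xi)\,\mu_F(h_j).
\]
Letting $j\to\infty$ proves~\eqref{e:claim}.

By~\eqref{e:thick} and~\eqref{e:claim}, $\limsup_n|\mu_E(\psi_n)-\mu_F(\psi_n)|\le\vare$, and $\vare$ was arbitrary.
\end{proof}

\subsection{}
It remains to find a root to which the proposition applies.

\begin{lem}\label{l:root}
Let $E\subsetneq F$ and $\{a_n\}$ be as in part (ii) of Theorem~\ref{t:main}. Let $x_n$ be the orthogonal projection of $\log a_n$ onto $\afr_E^{\perp}$. Then
\[
\max_{\beta\in F\setminus E}(\beta,x_n)\longrightarrow\infty .
\]
\end{lem}

\begin{proof}
The vectors $x_n$ and $\log a_n$ have the same $\alpha$-coordinate for $\alpha\notin E$. By~\eqref{e:dual} and the hypothesis, $x_n=\sum_{\alpha\in F}c_{n,\alpha}\alpha$ with $c_{n,\beta}\to+\infty$ for $\beta\in F\setminus E$. In particular $\|x_n\|\to\infty$, and these $c_{n,\beta}$ are positive for large $n$. Their sum is at most $c\|x_n\|$ for a constant $c$, because coordinates are linear functions. Since $x_n$ is orthogonal to $E$,
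\[
\|x_n\|^2=\sum_{\beta\in F\setminus E}c_{n,\beta}\,(\beta,x_n).
\]
So for large $n$ some $\beta\in F\setminus E$ has $(\beta,x_n)\geq\|x_n\|/c$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem~\ref{t:main}]
We use induction on $|F\setminus E|$. If $E=F$, then $\log a_n\in\afr_E$. So $a_n\in Q_E$ by~\eqref{e:torus}, and $a_n\mu_E=\mu_F$.

Let $E\neq F$, and put $b_n=\exp x_n$ with $x_n$ as in Lemma~\ref{l:root}. Since $b_n^{-1}a_n\in\exp(\afr_E)\subseteq Q_E$, we have
\[
a_n\mu_E=b_n\mu_E,\qquad \alpha(b_n)=1\quad(\alpha\in E),\qquad \lambda_\alpha(b_n)=\lambda_\alpha(a_n)\quad(\alpha\notin E).
\]
Split the sequence into finitely many parts according to a root at which the maximum in Lemma~\ref{l:root} is attained. Treating each infinite part separately, we may assume that $\beta(b_n)\to\infty$ for one fixed $\beta\in F\setminus E$. Put $E'=E\cup\{\beta\}$. By Proposition~\ref{p:step}, $(b_n\mu_E)(\psi)-(b_n\mu_{E'})(\psi)\to0$ for every $\psi\in C_c(G/\Gamma)$. The sequence $\{b_n\}$ satisfies the hypothesis of the theorem for the pair $E'\subseteq F$, so $b_n\mu_{E'}\to\mu_F$ by induction. Hence $a_n\mu_E\to\mu_F$.
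\end{proof}

\subsection{Translates of absolutely continuous measures}
Once Theorem~\ref{t:main} is known, domination by $a_n\mu_E$ forces the limits to be absolutely continuous, and Theorem~A identifies them.

\begin{proof}[Proof of Theorem~\ref{t:abs}]
Part (i) holds because $a_n\mu$ is carried by the support of $a_n\mu_E$.

For part (ii), replace $f$ by a normalized truncation. This changes all the measures $a_n\mu$ by the same, arbitrarily small, amount in total variation. So we may assume that $f\le c$ for a constant $c$. Then $a_n\mu\le c\,a_n\mu_E$, and $a_n\mu_E\to\mu_\Delta$ by Theorem~\ref{t:main}. Hence $\{a_n\mu\}$ is tight, and each of its limit points is a probability measure $\nu\le c\,\mu_\Delta$. Pass to a subsequence converging to such a $\nu$. We must show that $\nu=\mu_\Delta$.

Along a further subsequence, $\phi(a_n)\to\infty$ for some root $\phi$ with $\gfr_\phi\subseteq\Lie(Q_E)$. Indeed, if $(\alpha,\log a_n)$ is unbounded for some $\alpha\in E$, take $\phi=\alpha$ or $\phi=-\alpha$. Otherwise the projection of $\log a_n$ onto $\afr_E$ is bounded, and Lemma~\ref{l:root} with $F=\Delta$ provides $\phi\in\Delta\setminus E$.

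Let $Z\in\gfr_\phi$ be a non-zero rational vector and let $t\in\bbr$. Then $\exp(tZ)a_n=a_nv_n$, where $v_n=\exp(t\phi(a_n)^{-1}Z)$ lies in $Q_E$ and tends to the identity. In total variation,
\[
\|\exp(tZ)a_n\mu-a_n\mu\|=\|v_n\mu-\mu\|=\|f\circ v_n^{-1}-f\|_{L^1(\mu_E)}\longrightarrow0 .
\]
So $\nu$ is invariant under $\exp(\bbr Z)$, and so is its bounded density with respect to $\mu_\Delta$. By Theorem~A with $H=G$, this density is constant.
\end{proof}

\end{document}
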